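\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbf S}
\newcommand{\FF}{\mathbb F_3}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{On embeddings of CAT(0) square complexes into a universal cocompact complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.} We prove that for every $\Delta$ there is a compact nonpositively curved square complex $\bU_\Delta$ with two universal properties. Every CAT(0) square complex of degree at most $\Delta$, finite or not, has a subdivision which is a convex subcomplex of the universal cover of $\bU_\Delta$. Every compact nonpositively curved square complex of degree at most $\Delta$ has a subdivision which admits a local isometry to $\bU_\Delta$. The second property is an analogue of Higman's universal finitely presented group. The first turns examples of bounded degree into cocompact ones; it gives a cocompact complex with a convex staircase and with an invisible simplex in its simplicial boundary. We also obtain one lattice in a product of two trees which contains all torsion-free cocompact lattices in products of two trees of given degrees. On the other hand, the bound on the degree cannot be dropped: no cocompactly cubulated group, of any dimension, contains all 2-dimensional right-angled Artin groups.}

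\section{Introduction}

CAT(0) cube complexes come from two sources. Since the work of Gromov~\cite{Gromov} and Sageev~\cite{Sageev}, they have served as spaces on which groups act, and the most useful ones are \emph{cocompact}, such as the universal covers of compact nonpositively curved cube complexes. Their 1-skeleta are also the median graphs~\cite{Chepoi}, and as such they can be built by hand with great freedom. A cocompact locally finite complex has bounded degree. It is natural to ask how much more it has, and whether the complexes of a given degree all fit inside one periodic complex.

The first candidate for such a host is a product of trees. The following question, due to Chepoi, Haglund, Niblo and Sageev, is the subject of the paper of Chepoi and Hagen~\cite{CH}.

\medskip\noindent
{\bf Question 1.} {\it Does every CAT(0) cube complex of bounded degree embed isometrically in a product of finitely many trees?}

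\medskip\noindent
Chepoi and Hagen gave a 5-dimensional counterexample. In dimension two they gave a positive answer, which in its corrected form requires that no link contain a 5-cycle. Davies and Petyt~\cite{DP} recently found 2-dimensional counterexamples of degree five. Products of trees are therefore too small even for square complexes, and we ask whether some other periodic complex can take their place.

\medskip\noindent
{\bf Question 2.} {\it Given $\Delta$, is there a cocompact CAT(0) cube complex containing all CAT(0) square complexes of degree at most $\Delta$?}

\medskip\noindent
There is a parallel question for groups. Higman~\cite{Higman} found a finitely presented group containing all finitely presented groups. Call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\medskip\noindent
{\bf Question 3.} {\it Is there a cubulated group containing the fundamental groups of all compact nonpositively curved square complexes? Is there one for the complexes of degree at most $\Delta$?}

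\medskip\noindent
Our main result answers Question 2 positively, up to subdivision, and answers the second half of Question 3 positively. One 2-dimensional complex does both jobs. To \emph{subdivide} a square complex is to cut its edges into finite paths and its squares into the corresponding grids.

\begin{theorem}\label{thm:1}
For every $\Delta$ there is a compact nonpositively curved square complex $\bU_\Delta$, with universal cover $\bX_\Delta$, having the following properties.
\begin{enumerate}
\item Every CAT(0) square complex of degree at most $\Delta$ has a subdivision isomorphic to a convex subcomplex of $\bX_\Delta$.
\item Every compact nonpositively curved square complex of degree at most $\Delta$ has a subdivision admitting a local isometry to $\bU_\Delta$.
\end{enumerate}
In particular, every group acting freely and cocompactly on a CAT(0) square complex of degree at most $\Delta$ embeds in $\pi_1\bU_\Delta$ as a subgroup acting cocompactly on a convex subcomplex of $\bX_\Delta$.
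\end{theorem}

The complex in (1) may be infinite, and it need not be periodic or even computable. Subdividing does not change the degrees of the old vertices. Hence a family of CAT(0) square complexes has a common locally finite cocompact host, in the sense of (1), \emph{if and only if} its degrees are bounded. Any configuration of hyperplanes that occurs in a square complex of bounded degree thus occurs in a cocompact one. Here are three instances. A \emph{staircase} is the union of the unit squares of $[0,\infty)^2$ lying under an unbounded nondecreasing step function.

\begin{corollary}\label{cor:transfer}
Let $\Delta\ge5$.
\begin{enumerate}
\item The crossing graph of $\bX_\Delta$ contains, as an induced subgraph, the crossing graph of every CAT(0) square complex of degree at most $\Delta$. In particular, $\bX_\Delta$ does not embed isometrically in a product of finitely many trees.
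\item $\bX_\Delta$ contains a convex staircase.
\item The simplicial boundary of $\bX_\Delta$ has an invisible simplex.
\end{enumerate}
\end{corollary}

Staircases were studied by Hagen and Susse~\cite{HS}, and Shepherd~\cite{Shepherd} records the existence of a convex one in a cubulation of a group as an open question. Assertion (3) answers negatively the question whether cocompact complexes are fully visible~\cite{Hagen,BH}. The equivariant half of Theorem~\ref{thm:1} has the following consequence.

\begin{corollary}\label{cor:lattice}
For every $m$ there is a group acting freely and cocompactly on a product of two regular locally finite trees which contains a copy of every torsion-free cocompact lattice in $\mathrm{Aut}(T)\times\mathrm{Aut}(T')$, for all trees $T,T'$ of degree at most $m$.
\end{corollary}

For example, given primes $p$ and $l$, one such group contains all torsion-free cocompact lattices of $\mathrm{PGL}_2(\mathbb Q_p)\times\mathrm{PGL}_2(\mathbb Q_l)$.

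To prove Theorem~\ref{thm:1}, we label the vertices of a subdivision with boundedly many labels and identify vertices with equal labels. The quotient is nonpositively curved only if the labels at three corners of a square predict the label at the fourth. Labelling each vertex by a picture of its neighbourhood fails, because the fourth picture shows vertices that the other three do not. We supply the missing information by a linear recurrence modulo 3. This recurrence can be solved from any corner of a square, and yet its solutions take arbitrary values on a suitable infinite subgrid. It stores a look-up table of unlimited size in a bounded alphabet. For compact complexes we also write the name of each edge along that edge, and use the table to rewrite names as they cross a square.

Our second result answers the first half of Question 3 negatively.

\begin{theorem}\label{thm:2}
Let $G$ act properly on a CAT(0) cube complex of bounded degree. Then there is a finite triangle-free graph whose right-angled Artin group does not embed in $G$. In particular, no cubulated group contains the fundamental groups of all compact nonpositively curved square complexes.
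\end{theorem}

Theorem~\ref{thm:2} allows hosts of any dimension. Theorem~\ref{thm:1} concerns square complexes only, and we do not know whether it has an analogue in higher dimensions.

\section{Related results}

Haglund and Wise~\cite{HW} showed that compact special cube complexes admit local isometries to Salvetti complexes. There the target grows with the number of hyperplanes, and specialness is a real restriction, as the lattices of Wise~\cite{Wise} and of Burger and Mozes~\cite{BM} show. Theorem~\ref{thm:1}(2) has a fixed target and no such restriction. Kim and Koberda~\cite{KK1,KK2} used chromatic numbers to show that no right-angled Artin group and no mapping class group contains all 2-dimensional right-angled Artin groups. In view of Corollary~\ref{cor:transfer}(1), chromatic numbers of crossing graphs cannot prove Theorem~\ref{thm:2}, and we use expansion instead.

The correspondence between nonpositively curved square complexes and sets of Wang tiles which are deterministic from all four corners is due to Wise~\cite{Wise} and to Kari and Papasoglu~\cite{KP}. Lukkarila~\cite{Lukkarila} simulated Turing machines with such tiles, and Chalopin and Chepoi~\cite{CC} applied them to event structures. Simulating one tile set by large blocks of another is a standard idea in the theory of tilings; see~\cite{DRS}. Linear tile sets modulo 3 that are deterministic from all corners occur in~\cite{BDR} in the form of bireversible automata. Our contribution is to use such a tile set as a table, and to simulate complexes whose edges need not split into horizontal and vertical ones.

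The closest earlier work on Corollary~\ref{cor:transfer} is that of Shepherd~\cite{Shepherd}, who used anti-tori to construct a cocompact square complex with no factor system. Hagen and Susse~\cite{HS} gave conditions which guarantee a factor system and so exclude convex staircases.

\section{Preliminaries}

\subsection{Cube complexes and local isometries}
All complexes are connected. The \emph{degree} of a cube complex is the supremum of the numbers of vertices in its links. A square complex is \emph{nonpositively curved} if its links are simplicial graphs without triangles, and \emph{CAT(0)} if it is also simply connected. A combinatorial map between nonpositively curved square complexes is a \emph{local isometry} if it embeds each link as an induced subgraph. A local isometry is $\pi_1$-injective, and it lifts to an embedding of universal covers with convex image~\cite{HW}.

We use the following standard facts about a CAT(0) cube complex; see~\cite{Sageev,CH}. Each hyperplane separates it into two halfspaces. The \emph{carrier} of a hyperplane, i.e. the union of the closed cubes meeting it, is convex. The distance in the 1-skeleton from a vertex to a convex subcomplex $C$ is the number of hyperplanes separating them. The gate map to $C$ preserves the halfspaces of each hyperplane meeting $C$. Two hyperplanes meeting $C$ cross if and only if they cross in $C$. In dimension two, no hyperplane crosses itself and two hyperplanes cross in at most one square.

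The \emph{crossing graph} has the hyperplanes as vertices, two being adjacent when they cross. The complex embeds isometrically in a product of $k$ trees if and only if this graph is $k$-colourable~\cite[Corollary 1]{CH}.

\subsection{Subdivisions}
Assign a positive integer to each edge of a nonpositively curved square complex, so that opposite sides of a square receive the same integer. Cut each edge into that many edges, and each square into a grid. The result is a \emph{subdivision}, and it is again nonpositively curved.

A nonpositively curved square complex is \emph{simple} if its 1-skeleton is a simplicial graph. Each square then has four distinct vertices. CAT(0) square complexes are simple. Any nonpositively curved square complex of degree at most $\Delta$, where $\Delta\ge2$, becomes simple, of degree at most $\Delta+2$, when every edge is cut into four.

\subsection{Colours, patterns and stars}\label{sec:colours}
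Until Section~\ref{sec:two}, we fix an integer $D$ and call a set \emph{bounded} if its cardinality is at most a number depending only on $D$. We let $\bY$ be a simple nonpositively curved square complex of degree at most $D$. We say that one piece of data \emph{determines} another if any two places in $\bY$ which agree on the first also agree on the second. The rule that produces the second from the first may depend on $\bY$.

Choose a colouring $\kappa$ of the vertices of $\bY$ by a bounded set of integers, such that distinct vertices at distance at most 4 have distinct colours. The greedy algorithm provides one. The \emph{pattern} $\kappa(C)$ of a cell $C$ is the cell with its vertices replaced by their colours. Distinct cells with a common vertex have distinct patterns. The \emph{star} $\St(p)$ of a vertex $p$ consists of $\kappa(p)$ and the set of patterns of the cells containing $p$. The sets of possible patterns and stars are bounded.

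\section{Deterministic labellings}\label{sec:labels}

Let $\bY'$ be a subdivision of $\bY$ in which each edge $e$ is cut into an even number $2N(e)$ of edges. We call the squares of $\bY'$ \emph{small}. The \emph{support} of a vertex of $\bY'$ is the smallest cell of $\bY$ containing it. Throughout, we put
\[
P=\{1,9,81,\dots\}=\{9^j:j\ge0\}.
\]

\subsection{Addresses}
Identify each edge $e$ of $\bY$ with $[0,2N(e)]$, placing the smaller colour at $0$. Identify each square $Q$ with a rectangle $[0,2N_1]\times[0,2N_2]$, placing its least colour at the origin and the smaller of the two adjacent colours on the first axis. The two midlines cut $Q$ into four closed \emph{quadrants}. We write $Q_p$ for the quadrant containing the corner $p$.

For a coordinate $x\in\{0,\dots,2N\}$, put $\|x\|=\min(x,2N-x)$. The \emph{symbol} $\langle x\rangle$ records four things: the sign of $x-N$, the residue of $\|x\|$ modulo 3, whether $\|x\|=0$, and whether $\|x\|\in P$. The \emph{address} $\alpha(z)$ of a vertex $z$ of $\bY'$ consists of the pattern of its support and the symbols of its coordinates in that support. The set of possible addresses is bounded.

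\begin{lemma}\label{lem:address}
Let $Q$ be a square of $\bY$.
\begin{enumerate}
\item Let $z=(x,y)\in Q$. Given $\kappa(Q)$, the address $\alpha(z)$ and the pair $(\langle x\rangle,\langle y\rangle)$ determine each other.
\item Given $\kappa(Q)$, the addresses of three consecutive vertices of a small square in $Q$ determine the address of the fourth and the quadrant containing the small square. They also determine, for each of the four vertices, whether it has the smaller or the larger value of $\|x\|$, and likewise of $\|y\|$.
\item A vertex of $\bY'$ and its neighbours have pairwise distinct addresses.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbols show whether $z$ is interior to $Q$ and, if not, on which side or at which corner it lies. The pattern of the support shows the same, because the corners of $Q$ have distinct colours. The colours also show whether the coordinate of a side agrees with that of $Q$ or is reversed, and reversal changes only the sign in a symbol. This proves (1).

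The symbols $\langle x-1\rangle,\langle x\rangle,\langle x+1\rangle$ are pairwise distinct. Their residues differ unless $x=N$, and then their signs differ. So, of the outer two of three consecutive vertices,  we can tell which differs from the middle one in $x$ and which in $y$. The fourth vertex takes its first symbol from the former and its second symbol from the latter. The signs give the quadrant, and the residues show which of two consecutive values of $\|x\|$ or $\|y\|$ is larger. This proves (2).

The same observation separates a vertex and its neighbours within its closed support. Its other neighbours have pairwise distinct supports, of larger dimension and with a common vertex. These have distinct patterns, which proves (3).
\end{proof}

\subsection{The quotient complex}

\begin{definition}[Deterministic labelling]\label{def:det}
A function $\eta$ on the vertices of $\bY'$ is \emph{deterministic} if the following hold.
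\begin{enumerate}
\item For each vertex $p$ of $\bY$, the value $\eta(p)$ determines $\St(p)$.
\item For each small square in a square $Q$ of $\bY$, the pattern $\kappa(Q)$ and the values of $(\alpha,\eta)$ at any three consecutive vertices determine the value of $\eta$ at the fourth.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:quotient}
If $\bY'$ has a deterministic labelling with a bounded set of values, then $\bY'$ admits a local isometry to a simple nonpositively curved square complex with a bounded set of vertices.
\end{proposition}

\begin{proof}
Call $\ell(z)=(\alpha(z),\eta(z))$ the \emph{label} of $z$.

\textbf{Labels detect corners:} Let $z',z''$ be distinct neighbours of $z$. We claim that $\ell(z'),\ell(z),\ell(z'')$ determine whether $z'zz''$ is a corner of a small square and, if it is, the pattern of the square $Q$ of $\bY$ containing it. There are three cases, distinguished by $\alpha(z)$.

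(a) The support of $z$ is a square $Q$. Its pattern is part of $\alpha(z)$, and by Lemma~\ref{lem:address}(1) the labels show which neighbours are horizontal and which are vertical. We have a corner exactly when $z',z''$ are of different kinds.

(b) The support of $z$ is an edge. We have a corner exactly when one of $z',z''$ has a square as its support and the other does not. That square is $Q$.

(c) The vertex $z$ belongs to $\bY$. The supports of $z',z''$ are edges at $z$ whose patterns are known. The star $\St(z)$, which $\eta(z)$ determines, shows whether they span a square and gives its pattern.

This proves the claim. By Lemma~\ref{lem:address}(2) and Definition~\ref{def:det}(2), it follows that the labels of three consecutive vertices of a small square determine the label of the fourth.

\textbf{The complex $\bV$:} The vertices of $\bV$ are the labels that occur. Two labels are joined by one edge if they occur at adjacent vertices of $\bY'$. A 4-cycle of labels bounds one square if it occurs around a small square. By Lemma~\ref{lem:address}(3), $\ell$ defines a combinatorial map $\bY'\to\bV$ which is injective on links. Since three consecutive labels determine the fourth, each corner of $\bV$ lies in only one square. Hence the links of $\bV$ are simplicial graphs.

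The link of a label of type (a) or (b) is bipartite, by the descriptions above. For a label $\ell(p)$ of type (c), send each adjacent label to the pattern of its support. This defines a graph homomorphism from the link of $\ell(p)$ to the link of $p$ in $\bY$, which has no triangles. Thus $\bV$ is nonpositively curved.

Finally, if $\ell(z')\ell(z)\ell(z'')$ is a corner of $\bV$, then $z'zz''$ is a corner of $\bY'$, by the claim. So links embed as induced subgraphs, and $\ell$ is a local isometry.
\end{proof}

\section{A look-up table with a bounded alphabet}

Let $E$ be a vector space over $\FF$. A \emph{Delannoy array} is a function $f:\mathbb N^2\to E$, where $\mathbb N=\{0,1,\dots\}$, such that
\begin{equation}\label{eq:delannoy}
f(s+1,t+1)=f(s+1,t)+f(s,t+1)+f(s,t).
\end{equation}
Any three of the four terms determine the remaining one. An array is therefore determined by its values on the two axes. Nevertheless, its values on $P\times P$ are unconstrained.

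\begin{proposition}[Interpolation]\label{prop:table}
Every symmetric function $T:P\times P\to E$ is the restriction of a symmetric Delannoy array.
\end{proposition}

\begin{proof}
In the ring $R=\FF[z,z^{-1}]$, put $X=1+z$ and $Y=1-z^{-1}$. Then $(X-1)(Y-1)=-1$, so $XY=X+Y+1$. Hence $f(s,t)=\lambda(X^sY^t)$ is a Delannoy array for every linear map $\lambda:R\to E$.

We claim that the elements $X^sY^t$ with $s,t\in P$ are linearly independent. Suppose that $\sum c_{st}X^sY^t=0$ is a nontrivial relation, and let $n$ be the largest exponent occurring in it. Clearly $n>1$. The automorphism $z\mapsto-z^{-1}$ exchanges $X$ and $Y$, so we may assume that some $c_{nt}$ is nonzero. Put $K=n/3$, which is a power of 3, and consider the polynomial
\[
g(u)=\sum_{t}c_{nt}(1-u)^t .
\]
Each exponent $t$ is either $n$ or lies between $1$ and $n/9<K$. Modulo $u^K$ we have $(1-u)^n=(1-u^K)^3\equiv1$. Thus the powers $(1-u)^t$ are congruent to polynomials of distinct degrees less than $K$, and so $g\not\equiv0$ modulo $u^K$. It follows that $X^ng(z^{-1})$ has degree greater than $n-K=2n/3$ in $z$. All the other terms of the relation have degree at most $n/9$. This is a contradiction, and the claim is proved.

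We may therefore choose $\lambda$ so that $f=T$ on $P\times P$. As \eqref{eq:delannoy} is symmetric in $s$ and $t$, the function $\frac12(f(s,t)+f(t,s))$ is the required array.
\end{proof}

A symmetric Delannoy array $f$ defines a function $\beta$ on the vertices of $\bY'$, called the \emph{background}. We put $\beta=f(\|x\|,\|y\|)$ at the point $(x,y)$ of a square, $\beta=f(\|x\|,0)$ at the point $x$ of an edge, and $\beta=f(0,0)$ at a vertex of $\bY$. These definitions agree because $f$ is symmetric. Lemma~\ref{lem:address}(2) and \eqref{eq:delannoy} give at once:

\begin{lemma}\label{lem:background}
For a small square in $Q$, the pattern $\kappa(Q)$ and the values of $(\alpha,\beta)$ at three consecutive vertices determine the value of $\beta$ at the fourth.
\end{lemma}

\section{Proof of Theorem 1}

\subsection{Simply connected complexes}
Here each hyperplane is named by the length of its dual edges, and the table is consulted at the centre of each square.

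\begin{proposition}\label{prop:cat0}
If $\bY$ is CAT(0), then some subdivision of $\bY$ has a deterministic labelling with a bounded set of values.
\end{proposition}

\begin{proof}
Since $\bY$ is connected and locally finite, we can list its hyperplanes as $H_1,H_2,\dots$. Put $N(e)=9^i$ for every edge $e$ dual to $H_i$. Choose a bounded vector space $E$ and encode the sets of four stars by distinct elements of $E$. If $H_i$ and $H_j$ cross, they do so in a unique square; let $T(9^i,9^j)$ encode the set of stars of its corners. Let all other values of $T$ be zero. Proposition~\ref{prop:table} gives a background $\beta$ whose value at the centre of each square determines the stars of its corners.

Say that a vertex $p$ of $\bY$ is \emph{near} $z$ if $z=p$, or $z$ lies in a closed half-edge at $p$, or $z$ lies in a quadrant $Q_p$. Put
\[
\eta(z)=\bigl(\beta(z),\ \{\St(p):p\text{ is near }z\}\bigr).
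\]
The only vertex near $p$ is $p$ itself, so Definition~\ref{def:det}(1) holds.

Now let $z$ be the fourth vertex of a small square in a quadrant $Q_p$. Lemma~\ref{lem:background} gives $\beta(z)$. The address of $z$ shows which corners of $Q$ are near $z$, and a star is matched with its corner by its colour. If $z$ is the centre of $Q$, then $\beta(z)$ gives all four stars. Otherwise the vertices near $z$ are $p$ and, if $z$ lies on a midline, the corner reflected from $p$ in that midline. Each of them is also near another vertex of the small square. Hence $\eta(z)$ is determined in both cases.
\end{proof}

\subsection{Compact complexes}
In a compact complex two hyperplanes may cross many times, so they no longer identify a square. We write a word on each half-edge, naming the edge, and carry the words across the squares. In each quadrant one word stays fixed and directs the rewriting of the other.

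\begin{proposition}\label{prop:compact}
If $\bY$ is compact, then some subdivision of $\bY$ has a deterministic labelling with a bounded set of values.
\end{proposition}

\begin{proof}
\textbf{Words on half-edges:} Let $e_1,\dots,e_M$ be the edges of $\bY$, where we may assume $M\ge1$. Put $\pi(e_j)=9^j$, and take $N(e)=N=9^M+1$ for all $e$. Encode the stars by distinct elements of a bounded vector space $E_0$. Let $E=E_0\oplus\FF$, and let $\mu:E\to\FF$ be the second coordinate. For an edge $e$ with an endpoint $p$, define $W_{e,p}:\mathbb N\to E$ by
\[
W_{e,p}(1)=(\St(p),0),\qquad W_{e,p}(\pi(e))=(0,1),\qquad W_{e,p}(s)=0\ \text{ otherwise}.
\]
This word vanishes outside $P$, and in particular at $0$ and at $N$.

\textbf{Letters in a square:} Orient the boundary of each square $Q$ anticlockwise in its coordinates. This orientation depends only on $\kappa(Q)$. Given a corner $p$ of $Q$, let $e$ be the side leaving $p$ and let $d$ be the side entering $p$. Let $q$ be the other endpoint of $d$, and let $\bar e$ be the side opposite to $e$. Thus $\bar e$ enters $q$ and $d$ leaves $q$.

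Give $Q_p$ coordinates $(s,t)\in[0,N]^2$, measured from $p$ along $e$ and along $d$ respectively. To the vertex $(s,t)$ we assign a letter $u(s,t)$ in the direction of $e$ and a letter $w(s,t)$ in the direction of $d$:
\begin{equation}\label{eq:letters}
u(s,t)=\begin{cases}W_{e,p}(s)&\text{if }t\le\pi(d),\\ W_{\bar e,q}(s)&\text{if }t>\pi(d),\end{cases}
\qquad\qquad w(s,t)=W_{d,p}(t).
\end{equation}

These assignments agree where quadrants meet. Indeed, $Q_p$ meets $Q_q$ along the line $t=N$. On this line $Q_p$ assigns the word $W_{\bar e,q}$ in the direction of $\bar e$, and zero in the direction of $d$. The quadrant $Q_q$ does the same, because its entering side is $\bar e$ and all words vanish at $N$. So every vertex of $\bY'$ in $Q$ has a horizontal letter and a vertical letter. On a side of $Q$, the letters in the direction of that side spell the words of its two halves, and the other letters are zero.

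\textbf{The table:} The \emph{type} of a quadrant $Q_p$ is $\gamma=(\kappa(Q),\kappa(p))$. The set $\mathcal G$ of types is bounded. An edge $d$ is the entering side of at most one quadrant of a given type, since distinct squares containing $d$ have distinct patterns. For each quadrant of type $\gamma$, in the notation above, put
\begin{equation}\label{eq:table}
T_\gamma(s,\pi(d))=T_\gamma(\pi(d),s)=W_{\bar e,q}(s)-W_{e,p}(s)\qquad(s\in P).
\end{equation}
Let the remaining values of $T_\gamma$ be zero.

Two prescriptions can concern the same entry only if it is $(\pi(d),\pi(d'))$, where $d$ and $d'$ are both entering sides of quadrants of type $\gamma$. Then $d'$ has the same pattern as $d$, so it is neither $e$ nor $\bar e$. Since also $\pi(d')\ne1$, the right side of \eqref{eq:table} vanishes at $s=\pi(d')$. By symmetry the other prescription is zero too. Hence
\[
T=(T_\gamma)_{\gamma\in\mathcal G}:P\times P\to E^{\mathcal G}
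\]
is well defined and symmetric. Let $f=(f_\gamma)$ be the array given by Proposition~\ref{prop:table}, and let $\beta$ be its background.

In a quadrant of type $\gamma$, for $0\le s\le N$ and $0\le t<N$, we have
\begin{equation}\label{eq:gate}
u(s,t+1)-u(s,t)=\begin{cases}\mu(w(s,t))\,f_\gamma(s,t)&\text{if }s\in P,\\ 0&\text{if }s\notin P.\end{cases}
\end{equation}
Indeed, if $s\notin P$ or $t\ne\pi(d)$, both sides are zero. If $s\in P$ and $t=\pi(d)$, then $\mu(w(s,t))=1$, and \eqref{eq:gate} follows from \eqref{eq:letters} and \eqref{eq:table}.

\textbf{The labelling:} Let $\eta(z)$ consist of $\beta(z)$ together with
\begin{itemize}
\item $\St(z)$, if $z$ is a vertex of $\bY$;
\item $W_{e,p}(s)$, if $z$ is interior to an edge $e$, at distance $s\le N$ from its endpoint $p$;
\item the horizontal and vertical letters of $z$, if $z$ is interior to a square.
\end{itemize}
The set of values is bounded, and Definition~\ref{def:det}(1) holds.

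To check (2), take a small square in $Q$, and suppose that $\kappa(Q)$ and the values of $(\alpha,\eta)$ at three of its vertices are known. Lemma~\ref{lem:address}(2) gives the type $\gamma$ of its quadrant $Q_p$. It also shows which vertex is which of $(s,t)$, $(s+1,t)$, $(s,t+1)$, $(s+1,t+1)$, and whether $s$ and $s+1$ belong to $P$. Both letters are known at the three given vertices, because the letters not recorded by $\eta$ are zero.

We now recover the data at the fourth vertex $z$. Lemma~\ref{lem:background} gives $\beta(z)$, so $f_\gamma$ is known at all four vertices. The letter $w$ depends only on the second coordinate, so it too is known at all four. One of the given vertices has the same first coordinate as $z$, and so \eqref{eq:gate} gives the letter $u$ at $z$. This determines $\eta(z)$ unless $z=p$. In that case $(1,0)$ is one of the given vertices, and $\St(p)$ is read from its letter $W_{e,p}(1)$.
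\end{proof}

\subsection{The universal complex}
We may assume $\Delta\ge2$; put $D=\Delta+2$. Let $\bY$ be a complex as in (1) or (2) of Theorem~\ref{thm:1}. In case (2), first cut each edge into four to make $\bY$ simple. By Propositions~\ref{prop:quotient}, \ref{prop:cat0} and~\ref{prop:compact}, some subdivision $\bY'$ admits a local isometry to a simple nonpositively curved square complex with at most $n(\Delta)$ vertices, where $n(\Delta)$ does not depend on $\bY$.

There are only finitely many such complexes up to isomorphism. Let $\bU_\Delta$ be their wedge. It is compact and nonpositively curved, and the inclusion of each summand is a local isometry. Hence $\bY'$ admits a local isometry to $\bU_\Delta$. This proves (2), and (1) and the assertion about groups follow by lifting to universal covers. \qed

\subsection{Crossing graphs and staircases}
\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
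Subdivision replaces each hyperplane of a CAT(0) square complex by finitely many parallel copies, and copies of two hyperplanes cross exactly when the originals do. Keeping one copy of each, and using convexity, we obtain the first assertion of (1). The second follows because the examples of degree five in~\cite{DP} have crossing graphs of unbounded chromatic number.

The union of the squares $[i,i+1]\times[j,j+1]$ with $0\le j\le i$ is a CAT(0) square complex of degree 4, and each of its subdivisions is a staircase. So $\bX_\Delta$ contains a convex staircase $\bS$, which proves (2).

For (3), we recall the definitions from~\cite{Hagen}. A simplex of the simplicial boundary is a class, modulo finite sets, of infinite sets $\mathcal H$ of hyperplanes with three properties. Any hyperplane separating two members of $\mathcal H$ belongs to $\mathcal H$. Among any three disjoint members, one separates the other two. Each member has a halfspace containing only finitely many members. The simplex is \emph{visible} if it is represented by the set of hyperplanes crossing a combinatorial geodesic ray.

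Since $\bS$ is convex, the hyperplanes of $\bX_\Delta$ that meet it in horizontal rays form such a set $\mathcal H$. If a ray crosses infinitely many of them, its image under the gate map reaches arbitrarily large heights in $\bS$. The image then also goes arbitrarily far to the right. So the ray crosses infinitely many vertical hyperplanes of $\bS$, and the simplex of $\mathcal H$ is invisible.
\end{proof}

\subsection{Lattices in products of trees}
\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
A lattice as in the statement acts freely on $T\times T'$, with a compact quotient of degree at most $2m$. Cut each edge of the quotient into four, and call the result $\bY$. Each vertex of a subdivided tree has a parity, namely that of its distance to the original vertices. So each vertex of $\bY$ has a pair of parities, and an edge is parallel to $T$ exactly when it changes the first one. In Section~\ref{sec:colours}, choose $\kappa$ to record these parities.

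The labels of two adjacent vertices of $\bY'$ then show whether the edge between them is parallel to $T$ or to $T'$. Hence the edges of the complex $\bV$ of Proposition~\ref{prop:quotient} split into \emph{horizontal} and \emph{vertical} ones, with one of each at every corner. Only finitely many complexes $\bV$ with such a splitting arise. Take their disjoint union and identify all the vertices, obtaining a nonpositively curved complex $\bV_0$ with one vertex.

We complete $\bV_0$ by a reflection trick, following Wise~\cite{Wise}. Let $A$ and $B$ be the sets of oriented horizontal and vertical edges. Add a second copy $\bar a$ or $\bar b$ of each edge. Attach four copies of the squares of $\bV_0$, by means of the substitutions
\[
(a,b)\mapsto(a,b),\quad(a^{-1},\bar b),\quad(\bar a,b^{-1}),\quad(\bar a^{-1},\bar b^{-1}).
\]
For each pair $(a,b)\in A\times B$ which is not a corner of $\bV_0$, attach a square along $a\,\bar b\,\bar a^{-1}b^{-1}$. Its corners are the four pairs just displayed. In the resulting complex $\bV_1$, each horizontal and each vertical oriented edge form exactly one corner. The link is thus complete bipartite, so the universal cover is a product of two regular trees~\cite{Wise}.

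The map $\bY'\to\bV_1$ is injective on links and preserves the two kinds of edges. The links of $\bY'$ are complete bipartite, so they embed as induced subgraphs. Hence $\pi_1\bY$ embeds in $\pi_1\bV_1$.
\end{proof}

\section{Proof of Theorem 2}\label{sec:two}

We first show that crossing graphs of complexes of bounded degree contain no large expanders. The next lemma is a form of the majority rule in median graphs~\cite{BB}.

\begin{lemma}\label{lem:halving}
Let $H_1,\dots,H_n$ be distinct hyperplanes of a CAT(0) cube complex of degree at most $\Delta$, where $n>\Delta$. Then there is a hyperplane each of whose halfspaces contains at least $(n-\Delta)/\Delta$ of their carriers.
\end{lemma}

\begin{proof}
Let $C_i$ be the carrier of $H_i$, and choose a vertex $x$ minimising $\sum_id(x,C_i)$. At most $\Delta$ of the carriers contain $x$. Each of the others is separated from $x$ by the hyperplane dual to some edge at $x$. So for some edge $xy$, with dual hyperplane $H$, at least $(n-\Delta)/\Delta$ carriers lie on the side of $y$.

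Replacing $x$ by $y$ lowers $d(x,C_i)$ by one if $C_i$ lies on the side of $y$, raises it by one if $C_i$ lies on the side of $x$, and leaves it unchanged if $C_i$ meets $H$. By the choice of $x$, at least as many carriers lie on the side of $x$ as on the side of $y$.
\end{proof}

\begin{proposition}\label{prop:excluded}
For every $\Delta\ge1$ there is a finite triangle-free graph which is not a subgraph of the crossing graph of any CAT(0) cube complex of degree at most $\Delta$.
\end{proposition}

\begin{proof}
We use the deletion method of Erd\H os~\cite{Erdos}. Let $\epsilon=1/(4\Delta)$, and take a random graph on $k$ vertices with edge probability $c/k$, where $c=2/\epsilon^2$. The probability that there are two disjoint sets of at least $\epsilon k$ vertices with no edge between them is at most $4^k e^{-c\epsilon^2k}$, which tends to $0$. The expected number of triangles is at most $c^3/6$.

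So for large $k$ we can choose such a graph and delete one vertex from each triangle, leaving a triangle-free graph on $n\ge\max(k/2,2\Delta)$ vertices in which any two disjoint sets of at least $\epsilon k$ vertices are joined by an edge. Since $(n-\Delta)/\Delta\ge n/(2\Delta)\ge\epsilon k$, Lemma~\ref{lem:halving} shows that this graph is not a subgraph of such a crossing graph.
\end{proof}

Now let $G$ act properly on a CAT(0) cube complex $\bX$ of bounded degree. Pass to the cubical subdivision, which at most doubles the degree. By a theorem of Haglund~\cite{Haglund}, each element of $G$ then either fixes a vertex or translates a combinatorial geodesic line, called an \emph{axis}. Since the action is proper, each $g\in G$ of infinite order has an axis. Given a vertex $x$, let $\cW(g)$ be the set of hyperplanes separating $g^{-n}x$ from $g^nx$ for all large $n$.

\begin{lemma}\label{lem:axis}
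Let $g\in G$ have infinite order.
\begin{enumerate}
\item The set $\cW(g)$ is infinite and does not depend on $x$.
\item The centraliser of $g$ acts on $\cW(g)$ through a virtually abelian group.
\item If $g$ preserves a hyperplane $K$, then every member of $\cW(g)$ crosses $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
No nontrivial power of $g$ preserves a member $H$ of $\cW(g)$, since its square would preserve both halfspaces of $H$. So the hyperplanes $g^nH$ are distinct, and only finitely many of them separate $x$ from a given vertex $y$. Thus $g^nx$ and $g^ny$ are on the same side of $H$ when $|n|$ is large, and $\cW(g)$ does not depend on $x$. In particular, the centraliser of $g$ preserves it.

Taking $x$ on an axis shows that $\cW(g)$ is the set of hyperplanes crossing that axis. It consists of a finite number $r\ge1$ of $\langle g\rangle$-orbits, all infinite. The permutations of $\cW(g)$ commuting with $g$ form a copy of $\mathbb Z^r\rtimes\mathrm{Sym}(r)$. This proves (1) and (2).

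For (3), take $x$ in the carrier of $K$. Each $H\in\cW(g)$ separates two vertices of this carrier, so it equals $K$ or crosses $K$. It is not equal to $K$, because $g$ does not preserve $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Lambda$ be the graph given by Proposition~\ref{prop:excluded} for the degree of $\bX$, with vertices $1,\dots,n$. Form $\Lambda_2$ by replacing each vertex with two nonadjacent vertices, and each edge with the four edges between the corresponding pairs. Then $\Lambda_2$ is triangle-free. Suppose that its right-angled Artin group embeds in $G$. Then $G$ contains free groups $F_1,\dots,F_n$ of rank two such that $F_i$ and $F_j$ commute whenever $ij$ is an edge of $\Lambda$.

We choose nontrivial elements $g_i\in F_i$ and distinct hyperplanes $H_i\in\cW(g_i)$ by induction on $i$. For each neighbour $j<i$ of $i$, the group $F_i$ centralises $g_j$, so it acts on $\cW(g_j)$ through a virtually abelian group. As $F_i$ is not virtually abelian, some nontrivial $g_i\in F_i$ acts trivially on all these sets. Choose $H_i\in\cW(g_i)$ different from $H_1,\dots,H_{i-1}$. By Lemma~\ref{lem:axis}(3), $H_i$ crosses $H_j$ for each neighbour $j<i$. Thus $\Lambda$ is a subgraph of the crossing graph of $\bX$, a contradiction.

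The last assertion of the theorem follows because the Salvetti complex of a finite triangle-free graph is a compact nonpositively curved square complex.
\end{proof}

The proof of Theorem~\ref{thm:1} uses the dimension in an essential way. In a square complex, the flag condition only forbids triangles in links, and the addresses and stars take care of this. In higher dimensions, three labelled edges which pairwise span squares must span a cube, even when the three pairs were seen in different places. Our labellings do not ensure this.

\medskip\noindent
{\bf Question 4.} {\it Does Theorem~\ref{thm:1} hold for cube complexes of degree at most $\Delta$ and arbitrary dimension?}

\medskip\noindent
The subdivisions in Theorem~\ref{thm:1}(1) are far from uniform, so the embeddings are convex but distort the original metric. The following weakening of Question 1 therefore remains.

\medskip\noindent
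{\bf Question 5.} {\it Does every CAT(0) square complex of bounded degree embed isometrically, without subdivision, in a locally finite cocompact CAT(0) cube complex?}

\end{document}
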